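\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\title{Linear rigidity by logarithmic averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stationary sequence $(X_n)_{n\in\Z}$ is linearly rigid if $X_0$ is a mean-square limit of linear combinations of the other terms. Bufetov, Dabrowski and Qiu proved that this is the case when the covariances sum to zero and their absolute tails are $O(1/N)$. We give a short proof that uses no Fourier analysis: a counting argument shows that the logarithmic means of the symmetric partial sums have variance tending to zero. The proof provides an explicit interpolation formula with an error bound. We then recover the spectral form of the theorem and the results of the same authors on determinantal point processes.
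\end{abstract}

\section{Introduction}

The purpose of this note is to give an elementary proof of the linear rigidity theorem of Bufetov, Dabrowski and Qiu \cite[Theorem 3.1]{BDQ}.

Ghosh \cite{G} and Ghosh and Peres \cite{GP} discovered that, for the sine process and the Ginibre process, the configuration outside a bounded window determines the number of particles inside it. Their method is to find linear statistics of small variance whose test functions equal $1$ on the window. Ghosh and Lebowitz \cite{GL} applied it to hyperuniform point processes whose correlations decay fast enough.

The theorem of \cite{BDQ} concerns arbitrary stationary sequences. Its original proof passes to the spectral measure, uses a theorem of M\'oricz to place the spectral density in the Zygmund class, and concludes by Kolmogorov's interpolation criterion \cite{K}. The appeal to M\'oricz can be replaced by a direct estimate of the density near the origin. Lachi\`eze-Rey \cite{LR} argues in this way in the continuous setting, under a pointwise bound on the correlations. This is the shortest earlier route known to us. It still requires the spectral representation, the interpolation criterion and an estimate of a Fourier transform.

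The proof below uses none of the three. When the covariances sum to zero, the covariance of a partial sum with one of its own terms is minus a tail of the covariance series. Such tails are exactly what the hypothesis controls, and it only remains to average the partial sums with weights $1/N$. The whole argument consists of Section \ref{sec-crit} and the proof of Theorem \ref{main}, and it quotes no outside result. The rest of the note contains consequences.

Averaging test functions over scales is an idea of \cite{GP} and \cite{G}. The test function that results from our average is a discrete version of the logarithmic cutoff used by Bufetov \cite{B}, which is the closest precedent. In \cite{B} the variance is written as a double integral and estimated over three regions, using pointwise bounds on a determinantal kernel. Logarithmic means of partial sums are also familiar from the almost sure central limit theorem \cite{LP}. Our contribution is the variance estimate of Lemma \ref{crit}, which works directly from the tail bound.

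Let us fix the terminology. All random variables are real and square integrable. A process $X=(X_n)_{n\in\Z^d}$ is \emph{stationary} if $\E X_n$ is constant and $\Cov(X_m,X_n)=c_{n-m}$ depends only on $n-m$. We write $\check H_0(X)$ for the closed linear span in $L^2$ of the variables $X_n$ with $n\neq0$. The following definitions are those of \cite{BDQ}.

\begin{defn}
A process $X$ is \emph{linearly rigid} if $X_0\in\check H_0(X)$.
\end{defn}

\begin{defn}\label{def-pp}
For a stationary point process on $\R^d$ and $\lambda>0$, let $X^{(\lambda)}_n$ be the number of particles in the cube $Q_n=n\lambda+[-\lambda/2,\lambda/2)^d$. The point process is \emph{linearly rigid} if $X^{(\lambda)}$ is linearly rigid for every $\lambda>0$.
\end{defn}

\section{A covariance criterion for linear rigidity}\label{sec-crit}

In this section $X=(X_n)_{n\in\Z}$ need not be stationary. Put
\[
S_N=\sum_{|n|<N}X_n,\qquad h_L=\sum_{N=1}^L\frac1N,\qquad T_L=\frac1{h_L}\sum_{N=1}^L\frac{S_N}{N}.
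\]

\begin{lem}\label{crit}
Suppose that, for some constant $A$,
\begin{equation}\label{hyp}
|\Cov(X_m,S_N)|\le\frac{A}{N-|m|}\qquad\text{whenever }|m|<N.
\end{equation}
Then $\Var T_L\le 8A/h_L$ for all $L\ge1$.
\end{lem}

\begin{proof}
For $M\le N$, sum \eqref{hyp} over $|m|<M$ and set $k=N-|m|$. This gives
\[
|\Cov(S_M,S_N)|\le 2A\sum_{N-M<k\le N}\frac1k .
\]
The triangle $\Delta_N=\{(M,k):1\le M,k\le N,\ M+k>N\}$ is symmetric in $M$ and $k$, and has exactly $M$ points with first coordinate $M$. Hence
\[
\sum_{\Delta_N}\frac1{Mk}\le\frac1N\sum_{\Delta_N}\frac{M+k}{Mk}=\frac2N\sum_{\Delta_N}\frac1M=2 .
\]
Expanding the variance, we obtain
\[
h_L^2\Var T_L\le2\sum_{1\le M\le N\le L}\frac{|\Cov(S_M,S_N)|}{MN}
\le\sum_{N=1}^L\frac{4A}{N}\sum_{\Delta_N}\frac1{Mk}\le8Ah_L.\qedhere
\]
\end{proof}

\begin{cor}\label{cor-crit}
If \eqref{hyp} holds and the constant functions $\E X_n$ belong to $\check H_0(X)$, then $X$ is linearly rigid.
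\end{cor}

\begin{proof}
The coefficient of $X_0$ in $T_L$ is $1$, so $X_0-T_L+\E T_L\in\check H_0(X)$. The squared distance from this variable to $X_0$ is $\Var T_L$, which tends to $0$ because $h_L\to\infty$.
\end{proof}

\section{The sufficient condition of Bufetov, Dabrowski and Qiu}

\begin{thm}[{\cite[Theorem 3.1]{BDQ}}]\label{main}
A stationary process $X=(X_n)_{n\in\Z}$ is linearly rigid as soon as its covariances satisfy
\begin{equation}\label{cond}
A:=\sup_{N\ge1}\Big(N\sum_{|n|\ge N}|c_n|\Big)<\infty\qquad\text{and}\qquad\sum_{n\in\Z}c_n=0 .
\end{equation}
\end{thm}

\begin{proof}
Let $|m|<N$. Since the covariances sum to zero,
\[
|\Cov(X_m,S_N)|=\Big|\sum_{|n|\ge N}c_{n-m}\Big|\le\sum_{|k|\ge N-|m|}|c_k|\le\frac A{N-|m|},
\]
which is \eqref{hyp}. The average $(X_1+\dots+X_L)/L$ has variance at most $L^{-1}\sum_n|c_n|$, so it converges in $L^2$ to the common mean of the $X_n$. This constant therefore belongs to $\check H_0(X)$, and Corollary \ref{cor-crit} applies.
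\end{proof}

\begin{rem}
With $h_0=0$, the coefficient of $X_n$ in $T_L$ is $1-h_{|n|}/h_L$ for $|n|<L$. Thus every centred process satisfying \eqref{cond} obeys the same interpolation formula:
\begin{equation}\label{formula}
\E\bigg|X_0+\sum_{0<|n|<L}\Big(1-\frac{h_{|n|}}{h_L}\Big)X_n\bigg|^2\le\frac{8A}{h_L}.
\end{equation}
\end{rem}

\begin{rem}
Absolute summability of the covariances is not needed. Put $\sigma_N=\sum_{|n|<N}c_n$, and in place of \eqref{cond} assume only that $|\sigma_N|\le A/N$ for all $N\ge1$. Since $c_{-n}=c_n$, for $|m|<N$ we have
\[
\Cov(X_m,S_N)=\tfrac12(\sigma_{N-m}+\sigma_{N+m}),
\]
so \eqref{hyp} holds. Also $\Var(X_1+\dots+X_L)=\sigma_1+\dots+\sigma_L\le Ah_L$, so the mean again lies in $\check H_0(X)$. Theorem \ref{main} and \eqref{formula} thus remain valid.
\end{rem}

In \cite{BDQ} the result is also phrased in spectral terms, and we now deduce that form. Identify $\T=\R/\Z$ with $[-1/2,1/2)$. The spectral measure $\mu$ of $X$ is defined by $\E(X_0X_n)=\int_\T e^{-2\pi in\theta}\,d\mu(\theta)$. Write $d\mu=\omega\,d\theta+d\mu_s$ with $\mu_s$ singular. A continuous function $\varphi$ on $\T$ belongs to the Zygmund class $\Lambda_*(1)$ if $|\varphi(x+t)-2\varphi(x)+\varphi(x-t)|\le C|t|$ for some $C$ and all $x,t$.

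\begin{cor}\label{zyg}
If $\omega(\theta)\le C|\theta|$ almost everywhere, then the stationary process $X$ is linearly rigid. In particular, this holds if $\omega\in\Lambda_*(1)$ and $\omega(0)=0$.
\end{cor}

\begin{proof}
As in \cite{BDQ}, the second assertion follows from the first by taking $x=0$ in the Zygmund condition, since $\omega$ is even.

The Fourier coefficients of $|\theta|$ are $O(n^{-2})$ and sum to zero. So \eqref{formula} applies to the centred Gaussian process with spectral density $|\theta|$. For $P_L(\theta)=\sum_{|n|<L}(1-h_{|n|}/h_L)e^{2\pi in\theta}$ it gives
\[
\int_\T|P_L|^2\omega\,d\theta\le C\int_\T|P_L|^2|\theta|\,d\theta\longrightarrow0 .
\]
Now $\dist(X_0,\check H_0(X))^2$ is the infimum of $\int|P|^2d\mu$ over trigonometric polynomials $P$ with $\int P\,d\theta=1$. By uniform approximation, all continuous $P$ with $\int P\,d\theta=1$ may be admitted. Choose continuous functions $0\le g_j\le1$ that tend to $1$ Lebesgue-almost everywhere and to $0$ $\mu_s$-almost everywhere. Taking $P=g_jP_L/\int g_jP_L\,d\theta$ and letting $j\to\infty$, we see that the infimum is at most $\int|P_L|^2\omega\,d\theta$ for every $L$. Hence it is zero.
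\end{proof}

\section{Applications to determinantal point processes}

For completeness we derive the two applications given in \cite{BDQ}. The first is obtained from Theorem \ref{main} as it is there. The proof of the second is shortened.

Let $B\subset\R^d$ be a bounded Borel set of Lebesgue measure $|B|$, and put $K(x)=\int_Be^{-2\pi ix\cdot\xi}\,d\xi$. Let $\PP_B$ be the determinantal point process with kernel $K(x-y)$; see \cite{S} for background. Its first two correlation functions are $|B|$ and $|B|^2-|K(x-y)|^2$. The counts $X^{(\lambda)}_n$ of Definition \ref{def-pp} therefore have covariances
\begin{equation}\label{dpp-cov}
c_n=\lambda^d|B|\,\delta_{n,0}-\int_{Q_0}\int_{Q_n}|K(x-y)|^2\,dy\,dx .
\end{equation}
By Plancherel's identity, $\int|K|^2=|B|$. Thus $\sum_nc_n$ converges absolutely and equals $0$. Moreover, $c_n\le0$ for $n\ne0$.

\subsection{Processes on the line}

\begin{thm}[{\cite[Theorem 4.3]{BDQ}}]
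If $d=1$ and
\[
\sup_{R>0}\Big(R\int_{|x|\ge R}|K(x)|^2dx\Big)<\infty,
\]
then $\PP_B$ is linearly rigid.
\end{thm}

\begin{proof}
Fix $\lambda>0$. If $x\in Q_0$ and $y\in Q_n$ with $|n|\ge N\ge1$, then $|x-y|\ge(N-1)\lambda$. By \eqref{dpp-cov},
\[
\sum_{|n|\ge N}|c_n|\le\lambda\int_{|x|\ge(N-1)\lambda}|K(x)|^2dx=O(1/N),
\]
and Theorem \ref{main} applies.
\end{proof}

\subsection{The tensor square of the sine kernel}

\begin{prop}[{\cite[Proposition 4.4]{BDQ}}]
For $B=(-1/2,1/2)^2$, the process $X^{(1)}$ is not linearly rigid. Hence neither is $\PP_B$.
\end{prop}

The proof in \cite{BDQ} bounds the spectral density from below on the coordinate axes, using the sign of the covariances. It then extends the bound to the torus by a theorem of F\"ul\"op and M\'oricz on double Zygmund classes. The sign argument can be applied on the whole torus at once, which removes the second step.

\begin{proof}
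By \eqref{dpp-cov}, for $n=(n_1,n_2)\ne0$ we have $c_n=-b_{n_1}b_{n_2}$, where
\[
b_k=\int_{-1}^1(1-|t|)\frac{\sin^2\pi t}{\pi^2(k+t)^2}\,dt .
\]
Clearly $b_0>0$, and there is $\beta>0$ such that $b_k\ge\beta/k^2$ for $k\ge1$. Since the $c_n$ are even and sum to zero,
\[
\omega(\theta):=\sum_{n\in\Z^2}c_ne^{2\pi in\cdot\theta}=\sum_{n\ne0}|c_n|\,(1-\cos2\pi n\cdot\theta).
\]
All terms on the right are non-negative. Keep only those with $n=(k,0)$ or $n=(0,k)$, $k\ge1$, and use the classical expansion
\[
\sum_{k\ge1}\frac{1-\cos2\pi kt}{k^2}=\pi^2|t|(1-|t|)\ge|t|\qquad(|t|\le1/2).
\]
We get $\omega(\theta)\ge b_0\beta(|\theta_1|+|\theta_2|)$, so that $I=\int_{\T^2}\omega^{-1}d\theta$ is finite.

We finish with the Cauchy--Schwarz step of Kolmogorov's criterion. Let $T=\sum_na_nX^{(1)}_n$ be a finite real linear combination with $a_0=1$, and let $P(\theta)=\sum_na_ne^{2\pi in\cdot\theta}$. Then
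\[
1=\Big|\int_{\T^2}P\,d\theta\Big|^2\le I\int_{\T^2}|P|^2\omega\,d\theta=I\Var T\le I\,\E T^2 .
\]
The distance from $X^{(1)}_0$ to $\check H_0(X^{(1)})$ is therefore at least $I^{-1/2}>0$.
\end{proof}

\end{document}
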